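\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\haus}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Continuity of transport densities]{Continuity of transport densities\\ between convex bodies in three dimensions\\ via Brunn--Minkowski techniques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transport density $\sigma$ in Monge's problem between two disjoint convex bodies of $\R^d$, carrying uniform densities or, more generally, positive Lipschitz log-concave ones. For $d=3$ we prove that $\sigma$ is $C^{0,\alpha}$ and the Kantorovich potential is $C^{2,\alpha}$, for every $\alpha<1$, along every transport ray which meets the interior of both bodies. If the bodies are strictly convex, $\sigma$ is continuous on the whole space. For $d\geq4$ the same holds outside a set of codimension at least two. The proof combines a discretization of a separating hyperplane with a hidden concavity of Brunn--Minkowski type. Finally, a counter-example shows that, unlike in the plane, continuity of the two densities does not imply continuity of $\sigma$, even between two balls.
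\end{abstract}
\maketitle

\section{Introduction}

In the transport problem with cost $|x-y|$, the \emph{transport density} records how much mass travels through each region of space. If $\gamma$ is an optimal plan between two densities $f^+$ and $f^-$ on $\R^d$, it is the measure
\begin{equation}\label{defsigma}
\sigma(A)=\int\haus^1(A\cap[x,y])\dd\gamma(x,y).
\end{equation}
Together with a Kantorovich potential $u$, it solves the Monge--Kantorovich system
\[
\begin{cases}
-\nabla\cdot(\sigma\nabla u)=f^+-f^-&\text{in }\R^d,\\
|\nabla u|\leq1&\text{in }\R^d,\\
|\nabla u|=1&\sigma\text{-a.e.}
\end{cases}
\]
This system was used in \cite{EG} to construct optimal maps. It also describes optimal conductors \cite{BB} and sandpiles at equilibrium \cite{CC}.

The summability of $\sigma$ is well understood: it is unique and absolutely continuous \cite{Amb,FM}, and it belongs to $L^p$ when $f^\pm$ do \cite{DEP,DP,San}. Dweik and Santambrogio \cite{DS} extended the $L^p$ estimates to the case where the mass is sent to the boundary of a domain, and pointed out that continuity and higher regularity were open. Counter-examples show that Sobolev and $BV$ regularity need not pass from the data to $\sigma$ \cite{Dw}; see \cite{LSW,CI} for similar obstructions concerning the monotone optimal map. If we leave aside transport to the boundary, where the potential is an explicit distance function \cite{CC}, the main positive result is due to Fragal\`a, Gelli and Pratelli \cite{FGP}. They proved continuity of $\sigma$ \emph{in the plane}, for positive continuous densities with disjoint convex supports. To our knowledge no such theorem is available in dimension three, even for two convex solids with uniform density, the situation of Monge's \emph{d\'eblais} and \emph{remblais} \cite{Mon}.

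The plane is special for a simple reason. There, the width of a thin bundle of transport rays is an affine function along the rays, and the balance of mass determines it. In higher dimension this balance is a single relation between several curvatures, that is, a fully nonlinear elliptic equation. The equation is neither convex nor concave, and it degenerates when the rays become short. It is also nonlocal, because a ray may stop inside a body when it meets another ray.

In this paper we prove regularity in dimension three. Let $f^\pm$ be uniform densities on two disjoint convex bodies of $\R^3$ or, more generally, densities which are positive, Lipschitz and log-concave on these bodies. Then $\sigma$ and $D^2u$ are locally $C^{0,\alpha}$, for every $\alpha<1$, along all the rays which meet the interior of both bodies. If the bodies are strictly convex, $\sigma$ is continuous on $\R^3$. Nothing is assumed on the distance between the bodies or on their relative size. In dimension $d\geq4$ we get the same conclusions outside a set of Hausdorff dimension at most $d-2$, so that $\sigma$ cannot jump across a hypersurface. We do not know whether this exceptional set is always empty. The precise statement is Theorem \ref{main}.

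The main point is that all blow-ups of the potential are quadratic in dimension three. We write the problem on a hyperplane separating the bodies, as the equality between the mass which arrives from one side and the mass which leaves on the other. After blow-up, the reciprocal of each of these masses is a convex functional of the potential, by the Borell--Brascamp--Lieb inequality \cite{Bor,BL}. The equation is therefore a nonlocal and degenerate relative of the ``convex plus concave'' equations of \cite{CY,SW,Col}. From these works we borrow the idea that one of the two parts is a supersolution of the linearized equation. That computation needs four derivatives, which we do not have. We replace the hyperplane by a lattice, where it becomes an exact identity, and we obtain a bounded superharmonic function on a weighted graph. When the hyperplane is two-dimensional, a logarithmic cut-off forces this function to be asymptotically constant. We then conclude by an improvement of flatness in the spirit of \cite{Caf,Sav}.

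Section \ref{s2} derives the equation on the hyperplane and describes its blow-ups. Section \ref{s3} contains the discretization and the rigidity of blow-ups. In Section \ref{s4} we show that flatness implies regularity and we prove the main theorem. Section \ref{s5} shows that the theorem of \cite{FGP} is false in $\R^3$ if the densities are only continuous.

\section{Preliminaries}\label{s2}

\subsection{About the Monge problem and transport rays}

Throughout the paper $d\geq3$ and $n=d-1$. The sets $K^\pm\subset\R^d$ are disjoint, compact and convex, with non-empty interior. The densities $f^\pm$ vanish outside $K^\pm$, have the same mass, and satisfy
\begin{equation}\label{H}
f^\pm\text{ is positive and Lipschitz on }K^\pm,\qquad (f^\pm)^{-1/(d+1)}\text{ is convex on }K^\pm.
\end{equation}
The convexity condition holds for every log-concave density. The letters $c,C$ denote positive constants which may change from line to line.

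We fix an optimal plan $\gamma$ and a Kantorovich potential $u$, i.e.\ a $1$-Lipschitz function on $\R^d$ with $u(x)-u(y)=|x-y|$ on the support of $\gamma$ (see \cite{OTAM}). A segment $[x,y]$ is called \emph{good} if $x$ is interior to $K^+$, $y$ is interior to $K^-$ and $u(x)-u(y)=|x-y|$. We denote by $\OO$ the union of the relative interiors of all good segments. Since $\partial K^\pm$ are negligible, $\sigma$ is concentrated on $\OO$.

\subsection{About the equation on a separating hyperplane}

Choose coordinates such that $K^\pm\subset\{\pm x_d>0\}$, and identify $\Pi=\{x_d=0\}$ with $\R^n$. Let $\Pi_0\subset\Pi$ be a closed ball whose interior contains the trace on $\Pi$ of the convex hull of $K^+\cup K^-$. On $\Pi$ we have
\[
\max_{x\in K^+}\big(u(x)-|x-a|\big)\leq u(a)\leq\min_{y\in K^-}\big(u(y)+|y-a|\big),
\]
where the left-hand side is semiconvex and the right-hand side is semiconcave. By Ilmanen's lemma there is a function $\phi\in C^{1,1}(\Pi)$ between these two. In the form given in \cite{Ber}, $\phi$ is obtained from $u$ by inf- and sup-convolutions, so it is also $1$-Lipschitz. It follows that
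\[
\pm u(x)=\min_{b\in\Pi_0}\big(\pm\phi(b)+|x-b|\big)\qquad\text{for }x\in K^\pm .
\]
The minimizer is unique for a.e.\ $x$, since $u$ is differentiable a.e. For $(x,y)$ in the support of $\gamma$, the point $[x,y]\cap\Pi$ is a minimizer for both $x$ and $y$. Hence
\begin{equation}\label{pivot}
\text{the images of $f^+$ and of $f^-$ through their minimizers coincide.}
\end{equation}

For $p\in\R^n$ with $|p|<1$, set $e(p)=(p,\sqrt{1-|p|^2})$ and $g(p)=I-p\otimes p$. If an interior point $a$ of $\Pi_0$ is a minimizer for $x$, then $p=\nabla\phi(a)$ satisfies $|p|<1$, and $x=a\pm re(p)$ for some $r>0$. When $|\nabla\phi(a)|<1$ we define
\[
\ell(a,b)=\frac{2\big(\phi(b)-\phi(a)-\nabla\phi(a)\cdot(b-a)\big)}{|b-a|^2-(\phi(b)-\phi(a))^2},\qquad
\Lambda^\pm(a)=\sup_{b\in\Pi_0\setminus\{a\}}\mp\ell(a,b).
\]
With $x=a\pm re(\nabla\phi(a))$ and $t=\phi(b)-\phi(a)$, expanding the squares gives
\begin{equation}\label{square}
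|x-b|^2-(r\mp t)^2=\big(|b-a|^2-t^2\big)\big(1\pm r\ell(a,b)\big).
\end{equation}
Moreover $|x-b|\geq\pm t-r$. Thus $a$ is a minimizer for $x$ if and only if $1/r\geq\Lambda^\pm(a)$, and it is the only one if the inequality is strict. At points of twice differentiability, $\Lambda^\pm$ is at least the largest eigenvalue of $\mp g^{-1}D^2\phi$.

It is convenient to use $s=1/r$ as a coordinate along rays. For a symmetric matrix $A$, let $J^\pm(s;p,A)=\det(sg(p)\pm A)/\det g(p)$ if $sg(p)\pm A\geq0$, and $J^\pm=0$ otherwise. Set
\[
\omega^\pm(s;a,p)=s^{-d-1}f^\pm\big(a\pm e(p)/s\big)\mathbf 1_{s>0},\qquad
M^\pm(a,p,A,\lambda)=\int_\lambda^\infty\omega^\pm(s;a,p)J^\pm(s;p,A)\dd s.
\]
Both $M^\pm$ are non-increasing in $\lambda$, and $\pm M^\pm$ is non-decreasing in $A$.

\begin{proposition}\label{equation}
For a.e.\ $a\in\Pi_0$ with $|\nabla\phi(a)|<1$ we have
\begin{equation}\label{eq}
M^+(a,\nabla\phi,D^2\phi,\Lambda^+)=M^-(a,\nabla\phi,D^2\phi,\Lambda^-).
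\end{equation}
At a.e.\ point $x=a\pm re(\nabla\phi(a))$ with $1/r>\Lambda^\pm(a)$ we have
\begin{equation}\label{formula}
\sigma(x)=\frac1{\det(I\pm rg^{-1}D^2\phi)}\int_{\Lambda^\pm}^{1/r}\omega^\pm(s;a,\nabla\phi)\,J^\pm(s;\nabla\phi,D^2\phi)\dd s,
\end{equation}
and $\sigma=0$ a.e.\ elsewhere.
\end{proposition}
\begin{proof}
The map $(a,r)\mapsto a\pm re(\nabla\phi(a))$ is locally Lipschitz, and it is injective on $\{1/r>\Lambda^\pm\}$. Its Jacobian is $\sqrt{1-|\nabla\phi|^2}\det(I\pm rg^{-1}D^2\phi)$. Apply the area formula in \eqref{pivot} and in \eqref{defsigma}, and set $s=1/r$.
\end{proof}

A point $a_0\in\Pi$ is called \emph{good} if it lies on a good segment. The following facts hold for $(a,p)$ near $(a_0,\nabla\phi(a_0))$. The half-line $a\pm re(p)$ meets the interior of the convex set $K^\pm$. Therefore $\omega^\pm(\cdot;a,p)$ is supported on an interval $[\underline s^\pm,\overline s^\pm]\subset(0,\infty)$, whose endpoints are Lipschitz functions of $(a,p)$, and it is bounded above and away from zero there. In particular $M^\pm$ is Lipschitz in $(a,p)$, for bounded $A$. At $a_0$ we have $\Lambda^\pm<\overline s^\pm$. Finally, the denominator of $\ell(a,b)$ is at least $c|b-a|^2$, because $\phi$ is $1$-Lipschitz and $|\nabla\phi|<1$ near $a_0$. Hence $\ell$ is bounded and
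\begin{equation}\label{ellLip}
|\nabla_a\ell(a,b)|\leq C/|b-a|.
\end{equation}

\subsection{About blow-ups}

Fix a good point $a_0$, and write $p_0=\nabla\phi(a_0)$ and $g_0=g(p_0)$. A \emph{blow-up} of $\phi$ at $a_0$ is a locally uniform limit $\varphi$, along a sequence $r\to0$, of
\[
z\mapsto r^{-2}\big(\phi(a_0+rg_0^{-1/2}z)-\phi(a_0)-rp_0\cdot g_0^{-1/2}z\big).
\]
Evaluating everything at $(a_0,p_0)$, set $s_1^\pm=\max(\underline s^\pm,\Lambda^\pm)$, $s_2^\pm=\overline s^\pm$ and $I^\pm=(s_1^\pm,s_2^\pm)$. We write $\omega^\pm(s)$ for $\omega^\pm(s;a_0,p_0)$. The perspective $s\mapsto sh(1/s)$ of a convex function $h$ is convex, so \eqref{H} gives
\begin{equation}\label{k}
\omega^\pm=(k^\pm)^{-n-2}\ \text{ on }I^\pm,\qquad\text{with $k^\pm$ convex, Lipschitz and bounded away from $0$.}
\end{equation}
The function $\varphi$ has bounded Hessian and satisfies $\pm\varphi(z)+s_1^\pm|z|^2/2\geq0$, with equality at $0$. For $x=(s,\xi)\in I^\pm\times\R^n$, let
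\[
c(x,z)=\tfrac s2|z|^2-\xi\cdot z,\qquad \pi^\pm(x)=\operatorname{argmin}_z\big(\pm\varphi(z)+c(x,z)\big).
\]
The minimizer is unique for a.e.\ $x$, and
\begin{equation}\label{pibound}
\xi=s\pi^\pm\pm\nabla\varphi(\pi^\pm),\qquad|\pi^\pm|\leq2|\xi|/(s-s_1^\pm).
\end{equation}

\begin{proposition}\label{blowup}
The images through $\pi^\pm$ of the two measures $\omega^\pm(s)\dd s\dd\xi$ on $I^\pm\times\R^n$ coincide.
\end{proposition}
\begin{proof}
Parametrize the points of $K^\pm$ as $X=a_0\pm s^{-1}e(p_0\pm rg_0^{1/2}\xi)$. Up to a constant factor, which is the same for both signs, the density of $f^\pm$ in the variables $(s,\xi)$ converges a.e.\ and locally boundedly to $\omega^\pm(s)$. For $b=a_0+rg_0^{-1/2}z$, a Taylor expansion gives, locally uniformly in $z$,
\[
r^{-2}\big(\pm\phi(b)+|X-b|\mp\phi(a_0)-|X-a_0|\big)\to\pm\varphi(z)+c((s,\xi),z).
\]
Suppose $s>\Lambda^\pm(a_0)$. By \eqref{square}, the left-hand side is at least $c|z|^2$ when $\xi=0$, and hence at least $c|z|^2-C|\xi||z|$ in general. The rescaled minimizers are thus bounded, and they converge to $\pi^\pm(s,\xi)$ when it is unique.

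Suppose instead $s<\Lambda^\pm(a_0)$. Then some fixed $b$ is strictly better than $a_0$ for $\xi=0$. The minimum of the left-hand side tends to $-\infty$, so the rescaled minimizers go to infinity.

Finally, $\xi$ is bounded when the rescaled minimizer is, because $\nabla\phi$ is Lipschitz. We can pass to the limit in \eqref{pivot} by dominated convergence.
\end{proof}

\section{Rigidity of blow-ups via discretization}\label{s3}

In this section $\varphi$ is a fixed blow-up. We will restrict the minimization in $z$ to a lattice $\ve\Z^n$, so that the set of points which select a given site becomes a polytope. We first study the mass of such polytopes.

Fix one of the two signs and omit it. Let $\delta>0$ be small, and let $\mathcal N\subset\ve\Z^n\setminus\{0\}$ be a finite set containing the vectors $\pm\ve e_i$. For $h\in\R^{\mathcal N}$, set
\[
P_s(h)=\big\{p\in\R^n:\ p\cdot z\leq\tfrac s2|z|^2+h_z\ \text{ for all }z\in\mathcal N\big\},\qquad
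F(h)=\ve^{-n}\int_{s_1+\delta}^{s_2}\omega(s)|P_s(h)|\dd s.
\]
Different vectors $z$ give non-parallel hyperplanes in the variables $(s,p)$. Hence $F$ is $C^1$ on $\{F>0\}$. If $P_s^z$ denotes the face of $P_s$ which corresponds to $z$, then
\begin{equation}\label{deriv}
\partial_zF(h)=\frac{\ve^{-n}}{|z|}\int_{s_1+\delta}^{s_2}\omega(s)\haus^{n-1}(P^z_s(h))\dd s,\qquad
\sum_z|z|^2\partial_zF(h)\leq C\ve^{-n}|P_{s_2}(h)|.
\end{equation}
The inequality follows from $\frac{\mathrm d}{\mathrm ds}|P_s|=\frac12\sum_z|z|\haus^{n-1}(P_s^z)$.

When $F(h)>0$, we call \emph{profile} of $h$ the probability measure $\nu_h$ on $(s_1+\delta,s_2)$ with density proportional to $\omega(s)|P_s(h)|$. We define its quantiles $q_h(y)$, for $0<y<1$, by $\nu_h([q_h(y),s_2))=y$.

\begin{lemma}\label{concave}
There is a bounded continuous function $\Psi:[0,\infty)\to[0,\infty)$, with $\Psi(0)=0$, locally $C^{1,1}$ and with $\Psi'>0$ on $(0,\infty)$, which has the following properties. If $F(h)>0$ and $P_{s_2}(h')\neq\emptyset$, then
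\[
S(h,h'):=\Psi(F(h))+\Psi'(F(h))\,\nabla F(h)\cdot(h'-h)-\Psi(F(h'))\geq0.
\]
If $F(h)$ and $F(h')$ belong to $[\tau,1/\tau]$, then
\begin{equation}\label{gain}
|q_h(y)-q_{h'}(y)|^2\leq C_{\tau,y}\Big(S(h,h')+|\Psi(F(h))-\Psi(F(h'))|^2\Big).
\end{equation}
Neither $\Psi$ nor $C_{\tau,y}$ depends on $\ve$, $\delta$, $\mathcal N$ or on the sign.
\end{lemma}
\begin{proof}
Set $h_t=(1-t)h+th'$, $F_t=F(h_t)$ and $\zeta(s,t)=\ve^{-1}|P_s(h_t)|^{1/n}$. The function $\zeta$ is non-decreasing in $s$. By the Brunn--Minkowski inequality it is concave on the convex set where $P_s(h_t)\neq\emptyset$. In particular $F_t>0$ for $t<1$. We write $\dot F=\nabla F(h)\cdot(h'-h)$.

\emph{Step 1: $1/F_t$ is convex.} We follow the classical proof of the Borell--Brascamp--Lieb inequality (see \cite{Gar}) and keep the remainder. Suppose $F_1>0$. Write $q_0=q_h$, $q_1=q_{h'}$, and consider the following functions of $y$:
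\[
X=\frac{\zeta(q_1,1)}{\zeta(q_0,0)},\qquad Y=\frac{q_1'}{q_0'},\qquad Z=\frac{k(q_1)}{k(q_0)}.
\]
Since $|q_i'|=F_i/(\omega(q_i)\zeta(q_i,i)^n)$, we have $Z^{n+2}=X^nYF_0/F_1$. The change of variables $s=(1-t)q_0+tq_1$, the concavity of $\zeta$ and the convexity of $k$ give
\[
\frac{F_t}{F_0}\geq\int_0^1\frac{(1-t+tX)^n(1-t+tY)}{(1-t+tZ)^{n+2}}\dd y.
\]
As $Z$ is bounded above and away from zero, Fatou's lemma gives $\dot F/F_0\geq\int(nX+Y+1-(n+2)Z)\dd y$. By the arithmetic-geometric inequality, $(n+2)Z\leq nX+2\sqrt{YF_0/F_1}$. Therefore
\begin{equation}\label{BBL}
\frac{\dot F}{F_0}\geq1-\frac{F_0}{F_1}+\int_0^1\Big(\sqrt Y-\sqrt{F_0/F_1}\Big)^2\dd y.
\end{equation}
Applied between any two values of $t$, this shows that $1/F_t$ lies above its tangents, so it is convex.

\emph{Step 2: small masses.} Let $\beta=1/(n+5)$. We claim that $F_t^\beta$ is locally concave where $F_t<M_*$, for some fixed $M_*>0$. By \eqref{k}, the function $G(v)=\log\big(v\,\omega(s_2-v^2)\big)$ satisfies $G'=1/v+O(v)$, and $G''\leq-1/v^2+C$ in the sense of distributions. Hence $e^{G/4}$ is concave on a fixed interval $(0,v_*)$.

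If $P_s(h_t)\neq\emptyset$ and $s'>s$, then $P_{s'}(h_t)$ contains a ball of radius $(s'-s)\ve/2$, because $|z|\geq\ve$ on $\mathcal N$. So there is $M_*$ such that $F_t<M_*$ forces $P_s(h_t)=\emptyset$ for $s\leq s_2-v_*^2$. In this case
\[
F_t=2\int_0^{v_*}e^{G(v)}\zeta(s_2-v^2,t)^n\dd v.
\]
The function $\zeta(s_2-v^2,t)$ is concave in $(v,t)$ on its support. The integrand is thus the $(n+4)$-th power of a concave function on a convex set. By Brunn's theorem, the integral is the $(n+5)$-th power of a concave function of $t$.

\emph{Step 3: conclusion.} Take the smaller of the constants $M_*$ given by the two signs, and set $m_*=M_*/2$. Define
\[
\Psi(m)=m^\beta\ \text{ for }m\leq m_*,\qquad\Psi(m)=m_*^\beta\,(1+\beta-\beta m_*/m)\ \text{ for }m\geq m_*.
\]
This is a concave increasing function of $m^\beta$. So $\Psi(F_t)$ is locally concave where $F_t<M_*$ by Step 2, and where $F_t>m_*$ by Step 1. It is therefore concave on $[0,1]$, which gives $S\geq0$.

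If $F_0,F_1\in[\tau,1/\tau]$, the definition of $S$ gives $\dot F\leq F_1-F_0+C_\tau(S+|F_1-F_0|^2)$. Then \eqref{BBL} yields
\[
\int_0^1(\sqrt Y-1)^2\dd y\leq C_\tau(S+|F_1-F_0|^2).
\]
Since $\zeta$ is monotone in $s$, we have $(1-y)F_i\leq C\zeta(q_i(y),i)^n$, that is, $|q_i'(y)|\leq C/(1-y)$. Thus $|q_1'-q_0'|\leq C|\sqrt Y-1|/(1-y)$. Integrating from $q_0(0)=q_1(0)=s_2$ gives \eqref{gain}.
\end{proof}

We now construct the discrete solutions. Given $\psi:\ve\Z^n\to\R$, the \emph{cell} $C^\pm(a)$ of a site $a$ is the set of $x\in[s_1^\pm+\delta,s_2^\pm]\times\R^n$ for which $a$ minimizes $\pm\psi+c(x,\cdot)$ over the lattice. We set $Z^\pm=(s_1^\pm+\delta,s_2^\pm)\times B_\rho$.

\begin{proposition}\label{lattice}
For every large integer $j$ there are $\ve,\delta\leq1/j$, $\rho\geq j^2$, a function $\psi:\ve\Z^n\to\R$ and a finite set of sites, called \emph{active}, such that the following holds, with $C$ independent of $j$.
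\begin{enumerate}
\item[(i)] Both cells of an active site $a$ are non-empty. There is $p_a\in\R^n$ such that $|\psi(b)-\psi(a)-p_a\cdot(b-a)|\leq C|b-a|^2$ for all sites $b$. Moreover, $|p_a-p_b|\leq C|a-b|$ if $b$ is active.
\item[(ii)] Almost every $x\in Z^\pm$ lies in exactly one cell, and its site $b_j^\pm(x)$ is active. We have $b_j^\pm\to\pi^\pm$ locally in measure on $I^\pm\times\R^n$.
\item[(iii)] If $a$ is active and $|a|\leq j^2$ (we then call it \emph{inner}), its cells are contained in $\{|\xi|<\rho/2\}$. They have the same mass $\ve^nM_a$ with respect to $\omega^\pm\dd s\dd\xi$, and $0<M_a\leq C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\rho=C_0j^2$, where $C_0$ will be chosen below. Define
\[
D^\pm(x,z)=\pm\varphi(z)+c(x,z)-\min\big(\pm\varphi+c(x,\cdot)\big)\geq0.
\]
By Proposition \ref{blowup}, the restrictions of $\omega^\pm\dd s\dd\xi$ to $\{|\pi^\pm|\leq2\rho/\delta\}$ can be glued into a measure on triples $(x^+,z,x^-)$ with $z=\pi^+(x^+)=\pi^-(x^-)$. By \eqref{pibound} this measure has bounded support, and the two restrictions cover $Z^\pm$.

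We move each $x^\pm$ which lies in $(s_1^\pm,s_1^\pm+\delta]\times B_\rho$ to a point of $\{s=s_2^\pm,\ |\xi|\geq\rho\}$, in the following way. The point $(s_2^\pm,s_2^\pm z\pm\nabla\varphi(z))$ still has $z$ as a minimizer, and we use it if it belongs to this set. Otherwise $|z|\leq C\rho$ by \eqref{pibound}, and we use any point with $s=s_2^\pm$ and $|\xi|=\rho$, for which $D^\pm\leq C\rho^2$.

Call $f_0^\pm$ the new marginals in $x^\pm$. They have compact support, and on $\{|\xi|<\rho\}$ they equal $\omega^\pm\mathbf 1_{Z^\pm}\dd s\dd\xi$. The total \emph{defect} $\int\big(D^+(x^+,z)+D^-(x^-,z)\big)$ is at most $C\delta\rho^{n+2}$. After rounding $z$ to the lattice, the defect is as small as we wish, provided we choose first $\delta$ and then $\ve$ small enough.

Now let $\Gamma$ minimize the defect among all measures on triples with marginals $f_0^\pm$ and with $z\in\ve\Z^n$. The function $\varphi$ cancels in the sum $D^++D^-$. So this amounts to the Kantorovich problem between $f_0^+$ and $f_0^-$ for the continuous cost $\min_b\big(c(x^+,b)+c(x^-,b)\big)$. Take a pair of dual potentials $\chi^\pm$, and set $\psi(b)=\max_{x^+}\big(\chi^+(x^+)-c(x^+,b)\big)$. Then $\chi^\pm(x)\leq\pm\psi(b)+c(x,b)$ for all $b$ and all $x$ in the support of $f_0^\pm$, with equality $\Gamma$-a.e. Thus, $\Gamma$-a.e., the site $z$ minimizes both $\pm\psi+c(x^\pm,\cdot)$. We call active the finitely many sites which carry positive mass.

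Statement (ii) follows, because ties occur on a countable union of hyperplanes and the defect of $\Gamma$ is arbitrarily small.

Suppose that $a$ is a minimizer for $x=(s,\xi)$, and write $p=\xi-sa$. This means that
\begin{equation}\label{cell}
p\cdot z\leq\tfrac s2|z|^2\pm\big(\psi(a+z)-\psi(a)\big)\qquad\text{for all }z\in\ve\Z^n.
\end{equation}
The same then holds for larger $s$ with the same $p$, so active sites have non-empty cells. Let $p^\pm$ be two vectors which satisfy \eqref{cell} with the two signs. Testing with $z=\pm\ve e_i$ gives $|p^++p^-|\leq C\ve$, and the first inequality of (i) follows with $p_a=p^+$. For the second one, compare the expansions at $a$ and at $b$ at the sites $a$ and $a+l\ve e_i$, where $l$ is an integer with $|a-b|\leq l\ve\leq2|a-b|$.

By (i), the constraints $z=\pm\ve e_i$ in \eqref{cell} already imply
\begin{equation}\label{tube}
|\xi-sa\mp p_a|\leq C\ve .
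\end{equation}
By (ii), there is an active site $a$ with $|a|+|p_a|\leq C$. Hence $|p_a|\leq C(1+|a|)$ for all active sites. For $C_0$ large, all the points which select an inner site $a$ therefore lie in $\{|\xi|<\rho/2\}$. Both cells of $a$ then have mass $\Gamma(\{z=a\})$, and this mass is at most $C\ve^n$ by \eqref{tube}.
\end{proof}

For a given $j$, let $\mathcal N$ contain the vectors $\pm\ve e_i$ and all the non-zero differences of active sites. Set
\[
h^\pm_z(b)=\pm\big(\psi(b+z)-\psi(b)\big).
\]
By \eqref{cell}, $P_{s_2^\pm}(h^\pm(b))\neq\emptyset$ for every active $b$. If $b$ is inner, the sets $sb+P_s(h^\pm(b))$ are exactly the slices of its cell. Indeed, by \eqref{tube} they lie in the closure of $Z^\pm$, where the minimum is always attained at an active site. Thus $F^\pm(h^\pm(b))=M_b$.

For inner $a$ we define the weights
\[
w^\pm_{ab}=\partial_{b-a}F^\pm(h^\pm(a)),\qquad w_{ab}=w_{ab}^++w_{ab}^-.
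\]
By \eqref{deriv}, $w_{ab}^\pm$ is a weighted area of the common face of $C^\pm(a)$ and $C^\pm(b)$. It vanishes unless $b$ is active, and it is symmetric when both sites are inner. By \eqref{deriv} and \eqref{tube},
\begin{equation}\label{moment}
\sum_bw_{ab}|b-a|^2\leq C.
\end{equation}
Set $\mu_b=\Psi(M_b)$ if $b$ is inner, and $\mu_b=0$ otherwise. For $a$ inner and $b$ active, Lemma \ref{concave} gives
\[
S^\pm_{ab}:=\mu_a+\Psi'(M_a)\,\nabla F^\pm(h^\pm(a))\cdot\big(h^\pm(b)-h^\pm(a)\big)-\mu_b\geq0.
\]
We introduce the energy measure
\[
\E_j=\ve^n\sum_{a\text{ inner}}\ \sum_b\Big(w_{ab}(\mu_a-\mu_b)^2+w^-_{ab}S^+_{ab}\Big)\,\delta_a .
\]

\begin{proposition}\label{energy}
We have $\E_j(B_R)\leq CR^{n-2}$ for $1\leq R\leq j^2/2$. If $n=2$, then $\E_j(B_j)\leq C/\log j$.
\end{proposition}
\begin{proof}
Fix an inner site $a$, and let
\[
\Box(z,z')=\psi(a+z+z')-\psi(a+z)-\psi(a+z')+\psi(a).
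\]
This expression is symmetric, and $h_z^\pm(a+z')-h_z^\pm(a)=\pm\Box(z,z')$. Multiply $S^+_{ab}$ by $w^-_{ab}$, multiply $S^-_{ab}$ by $w^+_{ab}$, and sum over $b$. The double sum $\sum_{z,z'}w^+_{a,a+z}w^-_{a,a+z'}\Box(z,z')$ appears once with each sign, and cancels. We are left with
\begin{equation}\label{super}
\sum_bw_{ab}(\mu_a-\mu_b)=\sum_b\big(w^-_{ab}S^+_{ab}+w^+_{ab}S^-_{ab}\big)=:T_a\geq0 .
\end{equation}

Let $\bar\mu=2\sup\Psi-\mu$, which is bounded above and away from zero. Let $\eta$ be a radial, non-increasing Lipschitz function which vanishes outside $B_{j^2}$. Multiply \eqref{super} by $\eta_a^2\bar\mu_a$ and sum by parts:
\[
\sum_a\eta_a^2\bar\mu_aT_a+\sum_{\{a,b\}}w_{ab}(\eta_b\bar\mu_b-\eta_a\bar\mu_a)^2=\sum_{\{a,b\}}w_{ab}\bar\mu_a\bar\mu_b(\eta_b-\eta_a)^2 .
\]
Here the pairs are unordered and contain at least one inner site. If $\eta_a=1$, then
\[
(\mu_b-\mu_a)^2\leq2(\eta_b\bar\mu_b-\eta_a\bar\mu_a)^2+C(\eta_b-\eta_a)^2.
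\]
In the right-hand side of the identity we attribute each pair to its site of smaller norm, and we use \eqref{moment}. This gives
\[
\E_j(\{\eta=1\})\leq C\ve^n\sum_{a\text{ inner}}\ \sup_{|z|\geq|a|}|\nabla\eta(z)|^2 .
\]
A linear cut-off between the radii $R$ and $2R$ gives the first estimate. The cut-off $\eta=\min\{1,(2-\log|z|/\log j)_+\}$ gives the second.
\end{proof}

Up to a subsequence, $\E_j$ converges weakly to a Radon measure $\E$ on $\R^n$, and \emph{$\E=0$ when $n=2$}. In order to treat all dimensions together, we state the rigidity for a second blow-up.

\begin{proposition}\label{rigid}
Let $\bar z\in\R^n$, and set $\varphi_r(z)=r^{-2}\big(\varphi(\bar z+rz)-\varphi(\bar z)-r\nabla\varphi(\bar z)\cdot z\big)$. Suppose that $r^{2-n}\E(B_r(\bar z))\to0$ as $r\to0$. Suppose also that $\pm\varphi_1(z)\geq-\lambda^\pm|z|^2/2$ for all $z$, with some $\lambda^\pm<s_2^\pm$. Then every limit $\hat\varphi$ of $\varphi_r$ along a sequence $r\to0$ is a quadratic form.
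\end{proposition}
\begin{proof}
\emph{Step 1: rescaling.} Take the smallest admissible $\lambda^\pm$, set $\hat I^\pm=I^\pm\cap(\lambda^\pm,\infty)$, and let $\hat\pi^\pm$ be the minimizers associated with $\hat\varphi$. We blow up the variable $z$ around $\bar z$, and the variable $\xi$ around $s\bar z\pm\nabla\varphi(\bar z)$, both by the factor $1/r$. As in Proposition \ref{blowup}, the rescaled maps $\pi^\pm$ converge a.e.\ to $\hat\pi^\pm$ for $s\in\hat I^\pm$, and to infinity for $s<\lambda^\pm$.

We rescale the discrete solutions in the same way. The numbers $M_a$ and $S^\pm_{ab}$ and the profiles are unchanged, the weights are multiplied by $r^2$, and \eqref{moment} is preserved. The energy of $B_R$ becomes $r^{2-n}\E_j(B_{rR}(\bar z))$. A diagonal argument gives a sequence of rescaled discrete solutions, for which we keep the same notation, with these properties:
\begin{itemize}
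\item the mesh tends to $0$, and $\E_j(B_R)\to0$ for every $R$;
\item for every $R$, all the active sites in $B_R$ are inner when $j$ is large;
\item locally in measure, $b_j^\pm\to\hat\pi^\pm$ for $s\in\hat I^\pm$, and $b^\pm_j\to\infty$ for $s\in I^\pm$ with $s<\lambda^\pm$.
\end{itemize}
By Proposition \ref{lattice}(i) and \eqref{tube}, the cells of the active sites in $B_R$ stay in a bounded set.

\emph{Step 2: the profiles become constant.} Let $U$ be a compact cylinder in $\hat I^-\times\R^n$. The map $x\mapsto(-|b_j^-|^2/2,\,b_j^-)$ is the gradient of a convex function, and it converges locally in measure. So it is bounded on $U$, and the sites involved lie in a fixed ball $B_R$. Suppose that the numbers $Q_a$ satisfy
\begin{equation}\label{Q}
|Q_a-Q_b|^2\leq C\big((\mu_a-\mu_b)^2+S^+_{ab}\big)
\end{equation}
for inner $a,b$. By \eqref{deriv}, the face between $C^-(a)$ and $C^-(b)$ has area at most $C_R\ve^nw^-_{ab}|a-b|$. By \eqref{moment} and the Cauchy--Schwarz inequality, the total variation in $U$ of the function $x\mapsto Q_{b_j^-(x)}$ is at most
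\[
C_R\,\ve^n\sum_{a,b\in B_R}w^-_{ab}|a-b|\,|Q_a-Q_b|\leq C_R\,\E_j(B_R)^{1/2}\to0 .
\]
If the $Q_a$ are uniformly bounded, a subsequence of $Q_{b_j^-}$ thus converges to a constant in $L^1_{\rm loc}(\hat I^-\times\R^n)$.

We first apply this to $Q_a=\mu_a$. The limit constant is positive, because the sites of $B_R$ with $M_a<\tau$ carry a total mass at most $C_R\tau$. Choose $\tau$ such that $\Psi(2\tau)$ is less than this constant. Let $\nu_a$ and $q_a$ denote the profile of $h^+(a)$ and its quantiles. Let $\chi$ be a Lipschitz function equal to $0$ on $[0,\tau]$ and to $1$ on $[2\tau,\infty)$. By \eqref{gain}, the numbers $Q_a=\chi(M_a)q_a(y)$ satisfy \eqref{Q}. Using all rational $y$, we find a fixed probability measure $\nu$ such that, along a subsequence, $\nu_{b_j^-(x)}$ converges weakly to $\nu$, locally in measure with respect to $x$.

\emph{Step 3: passage to the limit.} Let $\eta\in C_c(\R^n)$, and let $\theta$ be a bounded continuous function of $s$. By Proposition \ref{lattice}(iii),
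\[
\int\eta(b_j^+)\,\theta(s)\,\omega^+\dd s\dd\xi=\ve^n\sum_a\eta(a)M_a\int\theta\dd\nu_a=\int\eta(b_j^-)\Big(\int\theta\dd\nu_{b_j^-}\Big)\omega^-\dd s\dd\xi .
\]
In the limit, the image of $\omega^+\dd s\dd\xi$ through $(s,\xi)\mapsto(s,\hat\pi^+(s,\xi))$ is a product measure on $\hat I^+\times\R^n$. Let $E_s$ be the set where $\hat\varphi+s|z|^2/2$ touches its convex envelope. By the area formula, this image has density $\omega^+(s)\det(sI+D^2\hat\varphi(z))\mathbf 1_{E_s}(z)$. Hence there are functions $\kappa(s)>0$ and $m(z)\geq0$ such that
\begin{equation}\label{product}
\det(sI+D^2\hat\varphi(z))\,\mathbf 1_{E_s}(z)=\kappa(s)\,m(z)\qquad\text{a.e.\ in }\hat I^+\times\R^n .
\end{equation}
Let $E=\{m>0\}$. For a.e.\ $z\in E$, the characteristic polynomials $s\mapsto\det(sI+D^2\hat\varphi(z))$ are monic and proportional to $\kappa$. So they coincide, and $\Delta\hat\varphi$ is constant a.e.\ on $E$.

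It remains to see that $E$ has full measure. Take generic values $s<s'$ in $\hat I^+$, and let $\Phi$ be the convex envelope of $\hat\varphi+s|z|^2/2$. The inverse $T$ of the subdifferential of $\Phi+(s'-s)|z|^2/2$ is Lipschitz, and it maps $\R^n$ onto $\R^n$. By \eqref{product}, for a.e.\ $\xi$ the point $z=\hat\pi^+(s',\xi)$ belongs to $E\cap E_s$. For such $\xi$ we have $T(\xi)=z$, because $\xi=\nabla\hat\varphi(z)+s'z$. The complement of $E$ is thus contained in the image through $T$ of a negligible set, and it is negligible.

Therefore $\Delta\hat\varphi$ is constant on $\R^n$. Since $D^2\hat\varphi$ is bounded, Liouville's theorem shows that $\hat\varphi$ is quadratic.
\end{proof}

\section{$C^{0,\alpha}$ estimates via flatness}\label{s4}

We go back to the function $\phi$, and we show that it is regular wherever it is close to a quadratic polynomial. We write $\overline s^\pm(a)$ for $\overline s^\pm(a,\nabla\phi(a))$.

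\begin{proposition}\label{flat}
Let $a_0$ be a good point, $\alpha\in(0,1)$ and $\theta>0$. There are a neighborhood $V$ of $a_0$ and $\ve_0>0$ with the following property. Suppose that $\bar a\in V$, that $\Lambda^+(\bar a)\leq\overline s^+(\bar a)-\theta$, and that for some $r$ with $r^\alpha\leq\ve_0$ and some quadratic polynomial $P$,
\begin{equation}\label{flatness}
|\phi(b)-P(b)|\leq\ve_0r^2\big(1+|b-\bar a|/r\big)^{2+\alpha}\qquad\text{for all }b\in\Pi_0 .
\end{equation}
Then $\phi$ is $C^{2,\alpha}$ in a neighborhood of $\bar a$.
\end{proposition}
\begin{proof}
We use the notation $\Lambda_r^+(a)=\sup\{-\ell(a,b):b\in\Pi_0,\ |b-a|\geq r\}$. The main part of the proof is a one-step improvement, at a point near $a_0$ which we take as the origin. Suppose that $r^\alpha\leq\ve$, that $\Lambda_r^+(0)\leq\overline s^+(0)-\theta/2$, and that the function $v(z)=(\phi-P)(rz)/(\ve r^2)$ satisfies
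\begin{equation}\label{growth}
|v|\leq1\ \text{ in }B_1,\qquad|v(z)|\leq L|z|^{2+\alpha}\ \text{ for }|z|\geq1,\ rz\in\Pi_0 .
\end{equation}
We claim that, given $\tau>0$, if $\ve$ is small enough (depending on $L$ and $\tau$) there is a quadratic polynomial $Q$ such that
\begin{equation}\label{claim}
|v-Q|\leq C|z|^3+\tau\quad\text{in }B_{1/16},
\end{equation}
with $C$ independent of $L$ and $\tau$. Below, $o(\cdot)$ refers to $\ve\to0$ with all the other parameters fixed. Note that $r=o(\ve)$.

\emph{Step 1: the nonlocal terms are almost constant.} Let $g_0=g(\nabla\phi(0))$ and $A_0=D^2P$, and let $\lambda_0^\pm$ be the largest eigenvalue of $\mp g_0^{-1}A_0$. We write $M^\pm(A,\lambda)$ for $M^\pm(0,\nabla\phi(0),A,\lambda)$. Since $\phi\in C^{1,1}$, we have $|A_0|\leq C$, and $|\nabla v|\leq C/\sqrt\ve$ in $B_{1/2}$ by interpolation. For $|b|=tr$ with $t\leq1$, it follows that $\ell(0,b)$ differs from $(A_0b\cdot b)/(g_0b\cdot b)$ by at most $C\sqrt\ve/t^2$. Hence
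\begin{equation}\label{nondeg}
\lambda_0^+\leq\Lambda_r^+(0)+C\sqrt\ve,\qquad\Lambda^+_{tr}(0)\leq\Lambda_r^+(0)+C\sqrt\ve/t^2 .
\end{equation}

Fix $K$, and consider the points $z\in B_{1/2}$ with $|\nabla v(z)|\leq K$. For such a point, set
\[
\lambda^\pm(z)=\max\Big\{\lambda_0^\pm,\ \sup_{b\in\Pi_0,\,|b|\geq r}\mp\ell(rz,b)\Big\}.
\]
Let $|b|=Rr$ with $R\geq1$. Since $\Pi_0$ is bounded, $|b|\leq C|b|^\alpha\leq C\ve R^\alpha$. Then \eqref{growth} and \eqref{ellLip} give
\[
\mp\ell(rz,b)\leq\lambda_0^\pm+C_{K,L}\,\ve R^\alpha,\qquad|\ell(rz,b)-\ell(0,b)|\leq C/R .
\]
Moreover $|\partial_\lambda M^\pm(A_0,\lambda)|\leq C(\lambda-\lambda_0^\pm)_+$, because $J^\pm$ vanishes for $s\leq\lambda_0^\pm$. For two such points $z,z'$ we obtain
\begin{equation}\label{far}
\begin{aligned}
|\lambda^\pm(z)-\lambda^\pm(z')|&\leq C_{K,L}\sup_{R\geq1}\min(\ve R^\alpha,1/R)=o(1),\\
|M^\pm(A_0,\lambda^\pm(z))-M^\pm(A_0,\lambda^\pm(z'))|&\leq C_{K,L}\sup_{R\geq1}\ve R^\alpha\min(\ve R^\alpha,1/R)=o(\ve).
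\end{aligned}
\end{equation}
In the same way $\lambda^+(z)\leq\max(\lambda_0^+,\Lambda_r^+(0))+o(1)$, which is at most $\overline s^+(0)-\theta/4$ by \eqref{nondeg}.

Fix a point $z_*\in B_{1/2}$ with $|\nabla v(z_*)|\leq9$, for instance a minimum point of $v+9|z|^2$ in $\overline B_{1/2}$. Define a number $c_0$ and a symmetric matrix $N$ by the following expansion, valid for bounded $X$:
\[
M^+(A_0+\ve X,\lambda^+(z_*))-M^-(A_0+\ve X,\lambda^-(z_*))=\ve(N:X-c_0)+O(\ve^2).
\]
The matrix $N$ is the sum of two integrals of non-negative cofactor matrices. By the bound on $\lambda^+(z_*)$, the first of them is uniformly positive, so $C^{-1}I\leq N\leq CI$. By \eqref{far}, the expansion remains true with $z$ in place of $z_*$, up to $o(\ve)$. Note also that, for bounded $X$, moving $\lambda$ inside $(-\infty,\lambda_0^\pm+O(\ve)]$ changes $M^\pm(A_0+\ve X,\lambda)$ by $O(\ve^2)$ only.

\emph{Step 2: the equation at contact points.} For large $\kappa$ and $y\in B_{1/4}$, set
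\[
v_\kappa(y)=\min_{z\in\overline B_1}\Big(v(z)+\tfrac\kappa2N^{-1}(z-y)\cdot(z-y)\Big),
\]
and define $v^\kappa$ symmetrically, with a maximum. A minimizer $z$ satisfies $|z-y|\leq C/\sqrt\kappa$ and $y=Y(z):=z+N\nabla v(z)/\kappa$. The map $Y$ is Lipschitz, so it sends negligible sets to negligible sets. Thus, for a.e.\ $y$, the function $\phi$ is twice differentiable at $a=rz$ and satisfies \eqref{eq} there.

Since $v$ is touched from below at $z$ in the whole of $B_1$, we have $D^2v(z)\geq-C\kappa I$, and $-\ell(a,b)\leq\lambda_0^++C\kappa\ve$ for $|b|\leq r$. Hence
\[
\Lambda^+(a)\leq\max\{\lambda^+(z),\lambda_0^++C\kappa\ve\},\qquad\Lambda^-(a)\geq\sup_{b\in\Pi_0,\,|b|\geq r}\ell(a,b).
\]
We insert these bounds in \eqref{eq} and use the monotonicity of $M^\pm$. Freezing $(a,\nabla\phi(a))$ at $(0,\nabla\phi(0))$ costs $O(r)=o(\ve)$. By Step 1, we get
\begin{equation}\label{visc}
N:X\leq c_0+o(1)\qquad\text{for every }X\leq D^2v(z)\text{ in a fixed bounded set.}
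\end{equation}
The symmetric statement holds at the contact points of $v^\kappa$.

We first use both statements with one fixed value of $\kappa$ and $X=\mp C\kappa I$. This gives $|c_0|\leq C$. For general $\kappa$, we apply \eqref{visc} along the segment from $-C\kappa I$ to $D^2v(z)$. On the part of this segment where $N:X\leq c_0+1$, the matrix $X$ is bounded in terms of $\kappa$. We conclude that
\begin{equation}\label{lin}
N:D^2v(z)\leq c_0+o(1).
\end{equation}

\emph{Step 3: harmonic approximation.} The function $v_\kappa$ is semiconcave, and $D^2v_\kappa(y)\leq D^2v(z)$ for a.e.\ $y$. So $N:D^2v_\kappa\leq c_0+o(1)$ in the sense of distributions. In the same way $N:D^2v^\kappa\geq c_0-o(1)$.

At contact points the matrix $DY=I+ND^2v/\kappa$ has non-negative eigenvalues. By \eqref{lin} and the arithmetic-geometric inequality, $\det DY\leq1+C/\kappa$. Since $v_\kappa(Y(z))\geq v(z)$ at these points, the area formula gives
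\[
\int_{B_{1/4}}(1-v_\kappa)\leq(1+C/\kappa)\int_{B_{1/4+C/\sqrt\kappa}}(1-v).
\]
Together with the symmetric estimate, this yields $\int_{B_{1/4}}(v^\kappa-v_\kappa)\leq C/\sqrt\kappa$. The function $v^\kappa-v_\kappa$ is non-negative and satisfies $N:D^2(v^\kappa-v_\kappa)\geq-o(1)$. By the mean value inequality, it is at most $C/\sqrt\kappa+o(1)$ in $\overline B_{1/8}$.

Let $H$ solve $N:D^2H=c_0$ in $B_{1/8}$, with $H=v$ on the boundary. Since $v_\kappa\leq v\leq v^\kappa$, the maximum principle gives $|v-H|\leq C/\sqrt\kappa+o(1)$. We choose $\kappa$ large and then $\ve$ small. This proves \eqref{claim}, with $Q$ the second-order Taylor polynomial of $H$ at $0$.

\emph{Step 4: iteration.} Choose $t\leq1/16$ with $(C+1)t^3\leq t^{2+\alpha}$, and take $\tau=t^3$. Set $r_k=t^kr$ and $\ve_k=27\ve_0t^{k\alpha}$, so that $r_k^\alpha\leq\ve_k$. Let $a$ be close enough to $\bar a$. Then \eqref{flatness} gives \eqref{growth} at the center $a$ for $k=0$, with $L=1$. Also $\Lambda_r^+(a)\leq\overline s^+(a)-3\theta/4$, by \eqref{ellLip}. We construct by induction quadratic polynomials $P_k$, with $P_0=P$, such that
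\[
|\phi-P_k|\leq\ve_kr_k^2\quad\text{in }B_{r_k}(a).
\]
These bounds imply $|P_{i+1}-P_i|(b)\leq C_t\ve_i\max(r_i,|b-a|)^2$. Summing over $i<k$, we see that \eqref{growth} holds at step $k$ with a constant $L$ independent of $k$. By \eqref{nondeg}, we have $\Lambda^+_{r_k}(a)\leq\Lambda_r^+(a)+C_t\sum_i\sqrt{\ve_i}$, which is at most $\overline s^+(a)-\theta/2$ if $\ve_0$ is small. So \eqref{claim} applies, and it provides $P_{k+1}$.

Thus $\phi$ has a $C^{2,\alpha}$ expansion at every point near $\bar a$, with a uniform constant. This proves the proposition.
\end{proof}

We call a good point \emph{regular} if $\phi$ is $C^2$ in a neighborhood of it, and \emph{singular} otherwise. At a regular point, \eqref{flatness} holds for small $r$. Hence $\phi$ is $C^{2,\alpha}$ near such a point, for every $\alpha<1$.

\begin{proposition}\label{dimension}
If $d=3$, there are no singular points. If $d\geq4$, the set of singular points has Hausdorff dimension at most $n-2$.
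\end{proposition}
\begin{proof}
For $\theta>0$, let $S_\theta$ be the set of singular points where $\Lambda^\pm\leq\overline s^\pm-\theta$. Every singular point belongs to some $S_\theta$. Let $a_0\in S_\theta$, and let $\varphi$ be a blow-up at $a_0$ along a sequence $r_i\to0$. Suppose that $\bar z$ is the limit of points $g_0^{1/2}(a_i-a_0)/r_i$ with $a_i\in S_\theta$. We claim that
\begin{equation}\label{density}
\limsup_{r\to0}r^{2-n}\E(B_r(\bar z))>0 .
\end{equation}
Indeed, passing to the limit in the bounds on $\Lambda^\pm(a_i)$ gives the second assumption of Proposition \ref{rigid}, with $\lambda^\pm=s_2^\pm-\theta$. If \eqref{density} fails, we can thus find $r$ such that $\varphi_r$ is as close as we wish to a quadratic form, on a ball as large as we wish. For large $i$, the same is then true for the rescaling of $\phi$ around $a_i$ at scale $rr_i$. Outside the large ball, this rescaling and the quadratic form are both bounded by $C|z|^2$. So \eqref{flatness} holds at $a_i$, and Proposition \ref{flat} contradicts $a_i\in S_\theta$.

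If $n=2$, then $\E=0$. Taking $a_i=a_0$ and $\bar z=0$ in \eqref{density} shows that $S_\theta$ is empty.

If $n\geq3$, we use Federer's dimension reduction argument (see \cite{Sim}). Suppose that $\haus^k(S_\theta)>0$ for some $k>n-2$. There are then $a_0\in S_\theta$ and $r_i\to0$ such that $\haus^k_\infty(S_\theta\cap B_{r_i}(a_0))\geq cr_i^k$. Along a subsequence, the rescalings of $\phi$ converge to a blow-up $\varphi$, and the closures of the rescaled sets converge in the Hausdorff distance. The limit set has positive $\haus^k$ measure, and all its points satisfy \eqref{density}. But the set where a Radon measure satisfies \eqref{density} has $\sigma$-finite $\haus^{n-2}$ measure. This is a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $K^\pm\subset\R^d$ be disjoint convex bodies, and let $f^\pm$ be densities with the same mass which satisfy \eqref{H}. There is a set $\Sigma\subset\OO$, which is empty if $d=3$ and has Hausdorff dimension at most $d-2$ if $d\geq4$, such that the following holds.
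\begin{enumerate}
\item[(a)] The set $\OO\setminus\Sigma$ is open. The transport density has a representative $\sigma$ which is positive on this set and zero elsewhere. For every $\alpha<1$,
\[
\sigma\in C^{0,\alpha}_{\rm loc}(\OO\setminus\Sigma),\qquad u\in C^{2,\alpha}_{\rm loc}(\OO\setminus\Sigma).
\]
\item[(b)] If $K^+$ and $K^-$ are strictly convex, $\sigma$ is continuous at every point of $\R^d\setminus\Sigma$. In particular, for $d=3$ it is continuous on $\R^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of points of $\OO$ whose good segment crosses $\Pi$ at a singular point. It is contained in the image of (singular points)$\,\times\,\R$ through a locally Lipschitz map. So its size is given by Proposition \ref{dimension}.

(a) Near a regular point, $\ell(a,a+z)$ is $C^{0,\alpha}$ in $a$, uniformly for small $z$, by Taylor's formula. For $b$ far from $a$ we have \eqref{ellLip}. Hence $\Lambda^\pm$ is $C^{0,\alpha}$, and all nearby points are good and regular. The map $(a,r)\mapsto a+re(\nabla\phi(a))$, with $r$ of either sign, is a $C^{1,\alpha}$ local diffeomorphism near the preimage of any point of $\OO\setminus\Sigma$. This shows that $\OO\setminus\Sigma$ is open.

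On this set, \eqref{formula} defines a positive $C^{0,\alpha}$ function; the two expressions agree on $\Pi$ by \eqref{eq}. Along good segments $\nabla u=e(\nabla\phi(a))$, which is a $C^{1,\alpha}$ function of the point. Since $\sigma$ is concentrated on $\OO$ and $\Sigma$ is negligible, we can set $\sigma=0$ elsewhere.

(b) We must show that if $x_i\to x$ and $\sigma(x_i)\geq c>0$, then $x\in\OO$. By symmetry, suppose that $x_i=a+re$ with $r\geq0$, where $a$, $e$ and $r$ depend on $i$. The eigenvalues of $g^{-1}D^2\phi(a)$ lie in $[-\Lambda^+,\Lambda^-]$. They are bounded, because the ray reaches both bodies.

So the function $J(t)=\det(I+tg^{-1}D^2\phi(a))$ is bounded along the ray. For $t\geq r$ along the ray, it satisfies $J(t)\leq CJ(r)$ and $J(t)\geq(1-t\max(\Lambda^+,0))^n$. Let $l^+$ be the length of the part of the ray which lies in $K^+$ beyond $x_i$, and let $l^-$ be the length of the part which lies in $K^-$. From \eqref{formula} and \eqref{eq} we get
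\[
\sigma(x_i)\leq Cl^+,\qquad c\,(l^+)^{n+1}\leq M^+=M^-\leq Cl^- .
\]
Hence both lengths are bounded away from zero. In the limit we find a segment through $x$ along which $u$ has slope one. It contains a non-trivial segment of $K^+$ on one side of $x$. It also contains a non-trivial segment of $K^-$, which lies on the other side. By strict convexity, the midpoints of these two segments are interior to $K^+$ and $K^-$. Therefore $x\in\OO$.
\end{proof}

\begin{remark}
Strict convexity cannot be dropped in (b). If $K^-$ is a translate of a cube $K^+$ in the direction of an edge, and the densities are uniform, then $\sigma$ jumps along the lateral faces.
\end{remark}

\begin{remark}
The monotone optimal map sends $a+re$ to $a-r'e$, where $r'$ is defined by
\[
\int_{\Lambda^+}^{1/r}\omega^+J^+\dd s=\int_{1/r'}^\infty\omega^-J^-\dd s .
\]
For a point of $\OO\setminus\Sigma$ which is interior to $K^+$, the integrand on the right is bounded away from zero near $1/r'$. The map is therefore locally $C^{0,\alpha}$ on this open set, which has full measure in $K^+$. For $d=3$, this is the analogue of the continuity of the map proved in \cite{FGP}.
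\end{remark}

\begin{remark}
The convexity in \eqref{H} is used only in Lemma \ref{concave}, and the assumption $d=3$ only in the logarithmic cut-off of Proposition \ref{energy}. Our argument does not tell whether Theorem \ref{main} holds for all positive Lipschitz densities.
\end{remark}

\section{Continuity of $f^\pm$ is not enough in dimension three}\label{s5}

In the plane, the result of \cite{FGP} only requires continuous densities. We now show that this is not sufficient in $\R^3$. Let $K^\pm$ be the closed unit balls centered at $(0,0,\pm2)$, and let $f^+=1$ on $K^+$. We choose the rays first, and $f^-$ afterwards.

Let $\zeta$ be a smooth function on $(0,\infty)$, with $\zeta(t)=\sin\log\log(1/t)$ near $0$ and $\zeta(t)=0$ for $t\geq1/2$. For a small $\eta>0$, set
\[
\phi(a)=\eta\,a_1a_2\,\zeta(|a|).
\]
Since $t\zeta'(t)$ and $t^2\zeta''(t)$ tend to $0$ as $t\to0$, the function $\phi$ has $C^{1,1}$ norm $O(\eta)$. Moreover, as $a\to0$,
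\[
\Delta\phi(a)=o(1),\qquad\det D^2\phi(a)=-\eta^2\zeta(|a|)^2+o(1).
\]
For $\eta$ small we have $|\ell|\leq1/4$. The map $(a,r)\mapsto a+re(\nabla\phi(a))$ is then a bi-Lipschitz perturbation of the identity on $\R^2\times[-4,4]$, and its image covers both balls. Define $u=\phi(a)+r$ on this image. By \eqref{square}, for $x\in K^+$, $y\in K^-$ and $b=[x,y]\cap\Pi$,
\[
u(x)-u(y)\leq\big(\phi(b)+|x-b|\big)-\big(\phi(b)-|y-b|\big)=|x-y| ,
\]
with equality when $x$ and $y$ lie on the same ray. So every plan which follows these rays is optimal.

Let $m^\pm(a)$ be the value of $M^\pm$ on the ray through $a$, computed with density $1$ on both balls. These two functions are continuous for $a\neq0$, and they coincide for $|a|\geq1/2$. As $a\to0$,
\[
m^\pm(a)=\int_1^3\big(1-\eta^2\zeta(|a|)^2r^2\big)\dd r+o(1)=2-\tfrac{26}3\eta^2\zeta(|a|)^2+o(1).
\]
In particular $m^+/m^-\to1$. On the part of the ray through $a$ which lies in $K^-$, we set $f^-=m^+(a)/m^-(a)$ if $0<|a|<1/2$, and $f^-=1$ otherwise. This density is positive and continuous on $K^-$, and the mass is balanced on every ray. Therefore the transport density between $f^+$ and $f^-$ is given by \eqref{formula}.

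Near the origin, and away from the vertical axis, this transport density is continuous and equals $m^+(a)$ on $\Pi$. But $m^+(a)$ has no limit as $a\to0$: it oscillates between $2-\frac{26}3\eta^2$ and $2$. Hence $\sigma$ has no continuous representative.

\end{document}
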